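\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ds}{\displaystyle}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\newcommand{\xb}{\overline{\mathbf x}}
\newcommand{\yb}{\overline{\mathbf y}}
\newcommand{\dd}{\,\mathrm d}

\title{\bf Pursuit pulses in a host-pathogen coevolution model: a short proof with no small parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alfaro, Lavigne and Roques introduced a nonlocal PDE system for the coevolution of a host and a pathogen, and proved that it admits pursuit pulses: two phenotypic distributions traveling at the same speed, one behind the other. Their construction is perturbative and holds in dimensions one and two. We give a short proof of their theorem. For each speed, the host profile is obtained from the ground state of a Schr\"odinger operator, and the only condition left is that its mean vanishes. A reflection shows that this mean is positive at speed zero. It is negative at the speed where one of the populations disappears, because the profile is then Gaussian. The intermediate value theorem concludes. The argument works in every dimension and needs no smallness assumption.
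\end{abstract}

\section{Introduction}\label{s:intro}

According to Van Valen's Red Queen hypothesis \cite{Van73}, interactions between species are enough to keep evolution going in a constant physical environment. In the version known as the Chase Red Queen scenario \cite{Bro14}, a host keeps moving away from its pathogen in the space of phenotypes, and the pathogen keeps following.

In many PDE models of adaptation the motion is imposed from outside, through a moving habitat or a moving phenotypic optimum \cite{ABR17,BDNZ09,RPBM20}. Motion generated by the interaction itself has recently been studied for instance in \cite{CCF26}, for a stochastic predator-prey model with two types per species, and in \cite{GP26}, by asymptotic methods, for antigenic drift. We are concerned here with the model of Alfaro, Lavigne and Roques \cite{ALR24}, whose main result is the existence of a chase along a straight line when the impact of the pathogen is weak. To our knowledge, theirs is the only available proof. It applies the implicit function theorem in spaces defined by the decay of Hermite coefficients. It also requires a delicate bound on sums of binomial coefficients and, for the sign of the speed, an analysis of a multiple alternating series.

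Our goal is to replace this construction by two applications of the intermediate value theorem, one for the size of the host population and one for the speed.

\section{The host-pathogen coevolution model}\label{s:model}

\paragraph{The populations.} Hosts and pathogens carry phenotypes $\bx\in\R^n$ and $\by\in\R^n$, with densities $h(t,\bx)$ and $p(t,\by)$. Their total sizes and mean phenotypes are
\[
H=\int_{\R^n}h\dd\bx,\qquad P=\int_{\R^n}p\dd\by,\qquad \xb(t)=\frac1H\int_{\R^n}\bx\,h\dd\bx,\qquad \yb(t)=\frac1P\int_{\R^n}\by\,p\dd\by .
\]

\paragraph{The system.} When the host has no phenotypic optimum of its own, the model of \cite{ALR24} reads
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\ds \partial_th=\mu_H^2\Delta_\bx h+\left(R_H-\gamma_HH-\beta^2\|\bx-\xb(t)\|^2-P\rho_{\max}\,e^{-\theta\|\bx-\yb(t)\|^2}\right)h,\vspace{6pt}\\
\ds \partial_tp=\mu_P^2\Delta_\by p+\left(R_P-\gamma_P\frac PH-\alpha_P^2\|\by+\ell\bu-\xb(t)\|^2\right)p .
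\end{array}\right.
\end{equation}
All parameters are positive and $\bu$ is a unit vector. After a rotation, $\bu=(1,0,\dots,0)$. The Laplacians describe mutations, and $\beta$ measures selection of the hosts around their own mean. The pathogen is best adapted at $\xb(t)-\ell\bu$. It harms the hosts close to $\yb(t)$, with maximal impact $\rho_{\max}$.

\paragraph{Organization of the paper.} In Section \ref{s:pursuit} we define pursuit pulses, solve the pathogen equation and state Theorem \ref{th:main}. Section \ref{s:discussion} discusses the method and its sources. The proof occupies Section \ref{s:proof}, apart from a routine continuity lemma proved in Appendix \ref{A:cont}. No result of \cite{ALR24} is used.

\section{Pursuit model}\label{s:pursuit}

We take the notion of solution from \cite[Definition 5.1]{ALR24}.

\begin{defi}[Pursuit pulse]\label{def:pulse}
Let $c\neq0$ and $\tau,H,P>0$, and let $\varphi,\psi$ be positive probability densities on $\R^n$ with respective means $\mathbf 0$ and $-\ell\bu$. We call $(c,\tau,H,P,\varphi,\psi)$ a pursuit pulse if
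\[
h(t,\bx)=H\varphi(\bx-ct\bu),\qquad p(t,\by)=P\psi(\by-c(t-\tau)\bu)
\]
solve \eqref{sys}.
\end{defi}

For such functions $\xb(t)=ct\bu$ and $\yb(t)=(c(t-\tau)-\ell)\bu$, so that \eqref{sys} is equivalent to
\begin{align}
\mu_H^2\Delta\varphi+c\,\partial_1\varphi+\left(R_H-\gamma_HH-\beta^2\|\bz\|^2-P\rho_{\max}\,e^{-\theta\|\bz+(c\tau+\ell)\bu\|^2}\right)\varphi&=0,\qquad \bz\in\R^n,\label{eq:host}\\
\mu_P^2\Delta\psi+c\,\partial_1\psi+\left(R_P-\gamma_P\frac PH-\alpha_P^2\|\bw-(c\tau-\ell)\bu\|^2\right)\psi&=0,\qquad \bw\in\R^n.\label{eq:patho}
\end{align}

\paragraph{The pathogen profile.} As observed in \cite{ALR24}, equation \eqref{eq:patho} has an explicit solution.

\begin{lem}\label{lem:psi}
Set
\begin{equation}\label{psi-tau}
\tau:=\frac1{2\mu_P\alpha_P},\qquad \psi(\bw):=\left(\frac{\alpha_P}{2\pi\mu_P}\right)^{n/2}\exp\left(-\frac{\alpha_P}{2\mu_P}\|\bw+\ell\bu\|^2\right).
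\end{equation}
Then $\psi$ is a positive probability density with mean $-\ell\bu$. It solves \eqref{eq:patho} if and only if
\begin{equation}\label{relation}
R_P-\gamma_P\frac PH-\frac{c^2}{4\mu_P^2}=n\mu_P\alpha_P .
\end{equation}
\end{lem}

\begin{proof}
The first claim is clear. With $\xi=\bw+\ell\bu$, we have $\partial_1\psi=-\frac{\alpha_P}{\mu_P}\xi_1\psi$ and $\mu_P^2\Delta\psi=(\alpha_P^2\|\xi\|^2-n\mu_P\alpha_P)\psi$. The left-hand side of \eqref{eq:patho} is therefore
\[
\left[c\left(2\alpha_P^2\tau-\frac{\alpha_P}{\mu_P}\right)\xi_1+R_P-\gamma_P\frac PH-n\mu_P\alpha_P-\alpha_P^2c^2\tau^2\right]\psi .
\]
By the choice of $\tau$, the coefficient of $\xi_1$ vanishes and $\alpha_P^2c^2\tau^2=c^2/(4\mu_P^2)$.
\end{proof}

Completing the square shows that $\psi$ is the normalized multiple of
\[
\exp\left(-\frac{c}{2\mu_P^2}\,\bw\cdot\bu-\frac{\alpha_P}{2\mu_P}\|\bw-(c\tau-\ell)\bu\|^2\right),
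\]
which is the form derived in \cite{ALR24}. (In the statement of \cite[Lemma 5.3]{ALR24}, $c\tau-\ell$ is misprinted as $c\tau$. The printed function would have mean $\mathbf 0$.)

We can now state the result.

\begin{theorem}[Existence of pursuit pulses]\label{th:main}
Let $n\geq1$, and let $\mu_H$, $R_H$, $\gamma_H$, $\beta$, $\theta$, $\mu_P$, $R_P$, $\gamma_P$, $\alpha_P$ be positive numbers such that
\begin{equation}\label{hyp}
R_P>n\mu_P\alpha_P,\qquad R_H>n\mu_H\beta .
\end{equation}
Then, for every $\ell>0$ and every $\rho_{\max}>0$, system \eqref{sys} has a pursuit pulse $(c,\tau,H,P,\varphi,\psi)$. Its delay $\tau$ and its profile $\psi$ are given by \eqref{psi-tau}, relation \eqref{relation} holds, and
\[
c>0,\qquad H<H^0:=\frac{R_H-n\mu_H\beta}{\gamma_H}.
\]
\end{theorem}

This contains \cite[Theorem 5.5]{ALR24}. There the same conclusions are obtained under the further assumptions that $n\in\{1,2\}$, that $\beta>\max\big(3\times2^{n-2}-1,\frac1{\sqrt5-2}\big)\mu_H\theta$, that $\ell$ is small, and that $\rho_{\max}$ is small depending on $\ell$.

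\section{Discussion}\label{s:discussion}

The proof rests on a balance between two effects. Treat $c$ as a free parameter, and ask where the mean of the host profile lies. At $c=0$ the only asymmetry comes from the pathogen, which sits behind the origin and pushes the mean forward. When $c$ increases, the profile tends to lag behind the moving frame. Moving also has a cost for both species, and there is a speed $c^*$ at which one of the two population sizes falls to zero. At that speed the push disappears and only the lag remains. A pursuit pulse corresponds to an intermediate speed where the two effects cancel. Since only two signs are needed, nothing has to be expanded or inverted.

The closest earlier work is \cite{ALR24} itself. Its authors construct stationary states for $\beta=0$ using the monotonicity of a principal eigenvalue with respect to the population size \cite[Theorem 4.2]{ALR24}, and subsection \ref{ss:size} below adapts that argument. In their Section 6 they also suggest principal eigenfunctions as a possible route to nonperturbative results. The other tools are classical. Removing the drift by an exponential factor is standard for moving environments \cite{BDNZ09}, and is applied to the pathogen in \cite{ALR24}. Comparing a solution with its mirror image goes back to Alexandrov and Serrin \cite{Ser71}, and was used for ground states in the presence of an obstacle by Harrell, Kr\"oger and Kurata \cite{HKK01}. The weighted estimate in Appendix \ref{A:cont} is Agmon's \cite{Agm82}. What we add is the reduction to a scalar equation for the speed on $[0,c^*]$, together with the signs at its two endpoints.

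Theorem \ref{th:main} gives the extension to $n\geq3$ asked for in \cite{ALR24}. It does so without the binomial estimate conjectured in \cite[Remark 7.3]{ALR24}, which we do not address. Nor do we study uniqueness or stability. Two remarks after the proof show that \eqref{hyp} is necessary, and that pulses also exist for $\ell=0$ when $\alpha_P$ is small.

\section{Proof of Theorem \ref{th:main}}\label{s:proof}

Let $\mathcal W$ be the set of smooth, bounded, nonnegative functions on $\R^n$, equipped with the uniform distance. Let $X:=\{f\in H^1(\R^n):\|\bz\|f\in L^2(\R^n)\}$, with its natural Hilbert norm. For $W\in\mathcal W$ and $f\in X$ we write
\[
\mathcal H:=-\mu_H^2\Delta+\beta^2\|\bz\|^2,\qquad Q_W(f):=\int_{\R^n}\Big(\mu_H^2\|\nabla f\|^2+(\beta^2\|\bz\|^2+W)f^2\Big)\dd\bz .
\]
We rely on the following textbook fact. It is \cite[Theorems XIII.47 and XIII.67]{RS78}, combined with elliptic regularity and the strong maximum principle.

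\begin{prop}[Ground state]\label{prop:ground}
The embedding $X\subset L^2(\R^n)$ is compact. For $W\in\mathcal W$, the minimum
\begin{equation}\label{rayleigh}
\lambda(W):=\min\{Q_W(f):f\in X,\ \|f\|_{L^2}=1\}
\end{equation}
is attained at exactly two functions $\pm v_W$. The function $v_W$ is smooth and positive, and it solves $(\mathcal H+W)v_W=\lambda(W)v_W$, both classically and against test functions in $X$.
\end{prop}

By \eqref{rayleigh}, $\lambda(W)$ is nondecreasing in $W$, and $|\lambda(W)-\lambda(W')|\leq\|W-W'\|_\infty$. For $W=0$ we have the harmonic oscillator: $\lambda(0)=n\mu_H\beta$, and $v_0$ is a multiple of $e^{-\beta\|\bz\|^2/(2\mu_H)}$. The next lemma is proved in Appendix \ref{A:cont}.

\begin{lem}\label{lem:cont}
For all $W\in\mathcal W$ and $k>0$, the function $e^{k\|\bz\|}v_W$ is integrable. Moreover,
\[
m(c,W):=\int_{\R^n}z_1\,e^{-\frac{cz_1}{2\mu_H^2}}\,v_W(\bz)\dd\bz
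\]
is continuous on $\R\times\mathcal W$.
\end{lem}

\subsection{Reduction to two scalar equations}

We fix $\tau$ and $\psi$ by \eqref{psi-tau}. Thanks to \eqref{hyp}, we can define the positive speeds
\[
c_H:=2\mu_H\sqrt{R_H-n\mu_H\beta},\qquad c_P:=2\mu_P\sqrt{R_P-n\mu_P\alpha_P},\qquad c^*:=\min(c_H,c_P).
\]
Relation \eqref{relation} reads
\[
P=\kappa(c)H,\qquad\text{where}\quad \kappa(c):=\frac{c_P^2-c^2}{4\mu_P^2\gamma_P}.
\]
For $0\leq c\leq c^*$ and $H\geq0$, we therefore put
\[
W_{c,H}(\bz):=\rho_{\max}\,\kappa(c)H\,e^{-\theta\|\bz+(c\tau+\ell)\bu\|^2}.
\]
The map $(c,H)\mapsto W_{c,H}$ is continuous with values in $\mathcal W$. With $P=\kappa(c)H$, the substitution $\varphi=e^{-cz_1/(2\mu_H^2)}v$ turns \eqref{eq:host} into
\begin{equation}\label{eq:v}
(\mathcal H+W_{c,H})v=\left(R_H-\gamma_HH-\frac{c^2}{4\mu_H^2}\right)v .
\end{equation}
We take $v=v_{W_{c,H}}$. Then \eqref{eq:v} holds, and the first moment $\int z_1\varphi$ vanishes, provided that
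\begin{equation}\label{two}
F(c,H):=\gamma_HH+\lambda(W_{c,H})+\frac{c^2}{4\mu_H^2}-R_H=0\qquad\text{and}\qquad m(c,W_{c,H})=0 .
\end{equation}
We solve the first equation for $H$, and then the second one for $c$.

\subsection{The size of the host population}\label{ss:size}

The function $F$ is continuous on $[0,c^*]\times[0,+\infty)$. Since $W_{c,0}=0$ and $W_{c,H}$ is nondecreasing in $H$,
\[
F(c,0)=\frac{c^2-c_H^2}{4\mu_H^2}\leq0,\qquad F(c,H')-F(c,H)\geq\gamma_H(H'-H)\quad\text{for }H'\geq H .
\]
Hence $F(c,\cdot)$ has a unique zero $H_c\geq0$. This zero is positive if and only if $c<c_H$, and
\begin{equation}\label{bound-H}
H_c\leq-\frac{F(c,0)}{\gamma_H}=H^0-\frac{c^2}{4\mu_H^2\gamma_H}.
\end{equation}
It depends continuously on $c$, because $\gamma_H|H_{c'}-H_c|\leq|F(c',H_c)|$, which tends to $|F(c,H_c)|=0$ as $c'\to c$. By Lemma \ref{lem:cont}, the function
\[
M(c):=m(c,W_{c,H_c})
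\]
is thus continuous on $[0,c^*]$.

\subsection{The signs at the two endpoints}

\paragraph{At the largest speed, $M(c^*)<0$.} If $c^*=c_P$ then $\kappa(c^*)=0$, and if $c^*=c_H$ then $H_{c^*}=0$. In both cases $W_{c^*,H_{c^*}}=0$. As $v_0$ is even and positive,
\[
M(c^*)=-\int_{\R^n}z_1\sinh\left(\frac{c^*z_1}{2\mu_H^2}\right)v_0(\bz)\dd\bz<0 .
\]

\paragraph{At speed zero, $M(0)>0$.} At $c=0$, both $\kappa(c)$ and $H_c$ are positive. The claim is then the case $\delta=\ell$ of the following lemma.

\begin{lem}\label{lem:reflect}
If $W(\bz)=a\,e^{-\theta\|\bz+\delta\bu\|^2}$ with $a>0$ and $\delta>0$, then $m(0,W)>0$.
\end{lem}

\begin{proof}
Write $v=v_W$, $\lambda=\lambda(W)$ and $\Pi=\{z_1>0\}$. For a function $g$, let $\widetilde g(\bz):=g(-z_1,z_2,\dots,z_n)$. Since $\delta>0$, we have $W<\widetilde W$ in $\Pi$. Since $(\mathcal H+\widetilde W)\widetilde v=\lambda\widetilde v$,
\begin{equation}\label{eq:diff}
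(\mathcal H+W-\lambda)(\widetilde v-v)=(W-\widetilde W)\,\widetilde v,
\end{equation}
and the right-hand side is negative in $\Pi$. Let $f:=\max(\widetilde v-v,0)$ in $\Pi$ and $f:=0$ elsewhere. As $\widetilde v-v$ vanishes on $\partial\Pi$, we have $f\in X$. Using \eqref{rayleigh} and testing \eqref{eq:diff} against $f$, we find
\[
0\leq Q_W(f)-\lambda\|f\|_{L^2}^2=\int_\Pi(W-\widetilde W)\,\widetilde v\,f\dd\bz .
\]
This forces $f=0$, that is, $v\geq\widetilde v$ in $\Pi$. By \eqref{eq:diff}, the two functions are not identical in $\Pi$. Therefore
\[
m(0,W)=\int_\Pi z_1\,(v-\widetilde v)\dd\bz>0 .\qedhere
\]
\end{proof}

\subsection{End of the proof}

By the intermediate value theorem, $M(c)=0$ for some $c\in(0,c^*)$. Set $H:=H_c$ and $P:=\kappa(c)H$, so that \eqref{two} and \eqref{relation} hold. Since $c<c_H$ and $c<c_P$, both $H$ and $P$ are positive. Since $c>0$, \eqref{bound-H} gives $H<H^0$.

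With $v=v_{W_{c,H}}$, the function $e^{-cz_1/(2\mu_H^2)}v$ is smooth and positive. By Lemma \ref{lem:cont} it has finite mass and finite moments. Let $\varphi$ be its multiple of mass one. By \eqref{eq:v} and \eqref{two}, $\varphi$ solves \eqref{eq:host} and $\int z_1\varphi=0$. For $i\geq2$ the potential $W_{c,H}$ is even in $z_i$. So is $v$, by uniqueness of the ground state, and hence $\int z_i\varphi=0$. Thus $\varphi$ has mean $\mathbf 0$. Finally, $\psi$ solves \eqref{eq:patho} by Lemma \ref{lem:psi}. Theorem \ref{th:main} is proved. \qed

\medskip

We close with the two complements announced in Section \ref{s:discussion}.

\begin{rem}[Condition \eqref{hyp} is necessary]\rm
For any pursuit pulse, $\varphi$ and $\psi$ are integrable, so \eqref{eq:host} and \eqref{eq:patho} hold in the sense of tempered distributions. Testing \eqref{eq:host} against the Gaussian $G=e^{cz_1/(2\mu_H^2)}v_0$ gives
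\[
\int_{\R^n}\left(R_H-n\mu_H\beta-\frac{c^2}{4\mu_H^2}-\gamma_HH-P\rho_{\max}\,e^{-\theta\|\bz+(c\tau+\ell)\bu\|^2}\right)\varphi\,G\dd\bz=0,
\]
whence $R_H>n\mu_H\beta$. Testing \eqref{eq:patho} against $\exp\big(\frac{cw_1}{2\mu_P^2}-\frac{\alpha_P}{2\mu_P}\|\bw-(c\tau-\ell)\bu\|^2\big)$ gives \eqref{relation}, whence $R_P>n\mu_P\alpha_P$.
\end{rem}

\begin{rem}[The case $\ell=0$]\rm
In \cite{ALR24}, pulses with $\ell=0$ are only observed numerically. Fix all parameters except $\alpha_P$, with $\ell=0$ and $R_H>n\mu_H\beta$. Then a pursuit pulse exists for every sufficiently small $\alpha_P>0$.

Indeed, $\ell>0$ was used only to obtain $M(0)>0$, so it suffices to find some $c\in(0,c^*)$ with $M(c)>0$. Take $c=1/\tau=2\mu_P\alpha_P$. As $\alpha_P\to0$, we have $c\to0$ and $\kappa(c)\to R_P/\gamma_P$, while $c^*$ has a positive limit. The Lipschitz bound on $\lambda$ and \eqref{bound-H} give
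\[
\frac{-F(c,0)}{\gamma_H+\rho_{\max}\kappa(c)}\leq H_c\leq H^0 .
\]
Hence $W_{c,H_c}=a\,e^{-\theta\|\bz+\bu\|^2}$, where $a$ stays in a compact subset of $(0,+\infty)$. Lemma \ref{lem:reflect} with $\delta=1$ and Lemma \ref{lem:cont} then yield $M(c)>0$ for small $\alpha_P$.
\end{rem}

\appendix

\section{Proof of Lemma \ref{lem:cont}}\label{A:cont}

\paragraph{(i) A uniform decay estimate.} Let $k,\Lambda>0$, and let $v=v_W$ with $\lambda(W)\leq\Lambda$. For $N>0$, the weight $\chi:=e^{k\min(\|\bz\|,N)}$ is bounded and Lipschitz, so $\chi^2v\in X$. Moreover,
\[
\nabla v\cdot\nabla(\chi^2v)=\|\nabla(\chi v)\|^2-\|\nabla\chi\|^2v^2\geq-k^2\chi^2v^2 .
\]
Set $A:=\Lambda+\mu_H^2k^2$ and $r:=\sqrt{2A}/\beta$. Testing the equation for $v$ against $\chi^2v$, and using $W\geq0$, we get
\[
\int_{\R^n}\big(\beta^2\|\bz\|^2-A\big)\chi^2v^2\dd\bz\leq0 .
\]
The factor in parentheses is at least $A$ for $\|\bz\|>r$, and at least $-A$ everywhere. Consequently $\int_{\|\bz\|>r}\chi^2v^2\leq\int_{\|\bz\|\leq r}\chi^2v^2\leq e^{2kr}$. Letting $N\to+\infty$, we obtain
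\begin{equation}\label{agmon}
\int_{\R^n}e^{2k\|\bz\|}v_W^2\dd\bz\leq2e^{2kr}\qquad\text{whenever }\lambda(W)\leq\Lambda .
\end{equation}
Since $k$ is arbitrary, the Cauchy--Schwarz inequality shows that $e^{k\|\bz\|}v_W=e^{-\|\bz\|}\,e^{(k+1)\|\bz\|}v_W$ is integrable.

\paragraph{(ii) Continuity.} Let $(c_j,W_j)\to(c,W)$ in $\R\times\mathcal W$, and write $v_j=v_{W_j}$, $v=v_W$. We have
\[
Q_W(v_j)\leq\lambda(W)+2\|W_j-W\|_\infty,
\]
so $(v_j)$ is a minimizing sequence for \eqref{rayleigh}, and is bounded in $X$. By the compact embedding and weak lower semicontinuity, each of its weak limit points is a strong limit point in $L^2$ and a nonnegative minimizer, hence equals $v$. Thus $v_j\to v$ in $L^2$.

Now fix $k>\sup_j|c_j|/(2\mu_H^2)$. By \eqref{agmon}, applied with $2k$ in place of $k$,
\[
\big\|e^{k\|\bz\|}(v_j-v)\big\|_{L^2}^2\leq\|v_j-v\|_{L^2}\,\big\|e^{2k\|\bz\|}(v_j-v)\big\|_{L^2}\longrightarrow0 .
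\]
By dominated convergence, $z_1e^{-c_jz_1/(2\mu_H^2)-k\|\bz\|}$ tends to $z_1e^{-cz_1/(2\mu_H^2)-k\|\bz\|}$ in $L^2$. Its scalar product with $e^{k\|\bz\|}v_j$ is $m(c_j,W_j)$, which therefore tends to $m(c,W)$. \qed

\end{document}
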